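\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\PET}{\operatorname{PET}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Lim}{\operatorname{lim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The largest iterated accumulation points]{The largest iterated accumulation points of pseudo-effective thresholds}
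\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For polarized log smooth pairs of dimension $n$ with reduced boundary, the largest $k$-th iterated accumulation point of pseudo-effective thresholds has integer part $\lfloor\frac{n-k+1}{k+1}\rfloor$. It equals this integer when $n\geq k^2+2k-1$.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are complex. Let $\PET_n$ be the set of pseudo-effective thresholds $\pet(X,\Delta;M)$, where $X$ is a smooth projective $n$-fold, $\Delta$ is a reduced simple normal crossing (snc) divisor and $M$ is an ample Cartier divisor (see Definition \ref{def: triple}). For $S\subseteq\Rr$, put $\Lim^0S=S$ and let $\Lim^kS$ be the set of accumulation points of $\Lim^{k-1}S$. This paper asks how large an element of $\Lim^k(\PET_n)$ can be. Fujita made the following prediction.

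\begin{conjecture}[{\cite[(3.7)]{Fuj96}}]\label{conj: Fujita}
For $1\leq k\leq n$, no element of $\Lim^k(\PET_n)$ exceeds $n-k$.
\end{conjecture}

Li proved the bound $n-k+1$ and left its sharpness open \cite[Theorem 1.2, Remark 3.7]{Li18}. The true bound turns out to be smaller by a factor of about $k+1$.

\begin{theorem}\label{thm: max}
Let $1\leq k\leq n$, and write $n-k+1=(k+1)\mu+\rho$ with integers $\mu\geq0$ and $0\leq\rho\leq k$. Then
\[
\mu\leq\max\Lim^k(\PET_n)<\mu+1.
\]
When $\mu\geq1$, the maximum is $\mu$ if and only if $\rho\leq\mu$, and it is $\mu+\frac12$ if $\rho=\mu+1$. In particular,
\[
\max\Lim^k(\PET_n)=\Big\lfloor\frac{n-k+1}{k+1}\Big\rfloor\qquad\text{for } n\geq k^2+2k-1.
\]
\end{theorem}

For instance, the largest accumulation point of $\PET_n$ is $\lfloor n/2\rfloor$. We deduce Theorem \ref{thm: max} from a statement about individual accumulation points.

\begin{theorem}\label{thm: main}
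Let $1\leq k\leq n$ and $c>0$. Put
\[
r=\begin{cases} n+1-k(\lfloor c\rfloor+1)&\text{if } c\geq1,\\ n-k&\text{if } c<1.\end{cases}
\]
\begin{enumerate}
\item If $c\in\Lim^k(\PET_n)$, then $c\leq r$. If moreover $c\notin\Zz$, then $2c\leq r$.
\item If $c=p/q$ for positive integers $p,q$ with $p\leq r$, then $c\in\Lim^k(\PET_n)$.
\end{enumerate}
\end{theorem}

The two parts together decide exactly which integers and half-integers are $k$-th iterated accumulation points. As $r\leq n-k$, Conjecture \ref{conj: Fujita} follows. By Theorem \ref{thm: max}, the conjectured bound is attained only if $k=n$ or $(n,k)=(2,1)$. For each $k\geq3$ there remain finitely many $n$ for which we do not determine the fractional part of the maximum (see Remark \ref{rmk: remaining}).

The hypotheses in Fujita's setting are all needed. The klt variety $\Pp(1,1,h,\ldots,h)$ of dimension $n$, polarized by $\Oo(h)$, has threshold $n-1+\frac2h$. So does its log resolution, with the reduced exceptional divisor as boundary and the nef and big pullback of $\Oo(h)$. If the coefficients of $\Delta$ may accumulate to $1$, then Li's bound $n-k+1$ is already attained on $\Pp^n$ \cite[Example 3.6]{Li18}.

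\medskip

We now recall the earlier work. Di Cerbo proved that $\PET_n$ satisfies the ascending chain condition, and that the thresholds with $\Delta=0$ accumulate only at $0$ \cite{DiC16, DiC17}. Han and Li brought generalized polarized pairs into the subject \cite{HL17}. Following the treatment of log canonical thresholds in \cite{HMX14}, they related $k$-th accumulation points to numerically trivial generalized pairs of dimension at most $n-k$ \cite{HL18}. Li derived his bound from this by comparing a threshold with one on the base of a fibration \cite[Proposition 3.5]{Li18}. In that approach each passage to a limit uses up one dimension.

We show that a passage to a limit $c$ uses up at least $\lfloor c\rfloor+1$ units of an invariant which we call the \emph{size}. The size lies between the threshold and $\dim X+1$, and it is a relative of Shokurov's complexity and of coregularity. The argument has two parts. First, the limit $c$ is the threshold of a fiber of an almost holomorphic fibration of $X$ itself. Second, since $M$ is ample, the threshold of $X$ can exceed that of such a fiber only if the base is large. The second part rests on Proposition \ref{prop: fiber}, which extends Fujita's lower bound for the fibers of adjoint contractions \cite{Fuj87} (see also \cite{AW93}) to models on which $M$ is no longer nef or Cartier. The inequality $2c\leq r$ also uses the optimal bend-and-break theorem of Jovinelly, Lehmann and Riedl \cite{JLR25}. It is in the spirit of the conjecture of Beltrametti and Sommese on thresholds larger than $\frac{n+1}2$ \cite{BS95}.

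\medskip

Section \ref{sec: preliminaries} contains the definitions and the results that we quote. Section \ref{sec: proofs} contains the proofs of both theorems and the examples that give sharpness.

\section{Preliminaries}\label{sec: preliminaries}

We write $\Nn$ for the set of positive integers, and otherwise follow \cite{KM98}.

\subsection{Triples and pseudo-effective thresholds.}

\begin{definition}\label{def: triple}
A \emph{triple} $(X,\Delta;M)$, often written simply $X$, consists of a smooth projective variety $X$ of positive dimension, a reduced snc divisor $\Delta$, and a big and semi-ample Cartier divisor $M$. It is \emph{ample} if $M$ is ample. Its \emph{pseudo-effective threshold} is
\[
\pet(X)=\pet(X,\Delta;M)=\min\{t\geq0\mid K_X+\Delta+tM\text{ is pseudo-effective}\}.
\]
\end{definition}

One always has $\pet(X)\leq\dim X+1$ \cite[Proposition 3.3]{Li18}.

Each triple is given together with a countable algebraically closed field $\Bbbk_X\subset\Cc$ over which it is defined. A closed point of $X$ is \emph{very general} if it lies on no proper closed subset defined over $\Bbbk_X$. A curve through such a point has non-negative degree on every effective divisor defined over $\Bbbk_X$, and positive degree on every big one.

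An \emph{almost holomorphic fibration} of $X$ is a proper surjective morphism $f:X^0\to Z^0$ with connected fibers, defined over $\Bbbk_X$, from a dense open subset of $X$ to a quasi-projective variety. Suppose that the fiber $F$ through a very general point $x$ has positive dimension. Then $(F,\Delta|_F;M|_F)$ is a triple, and we take for $\Bbbk_F$ the algebraic closure of $\Bbbk_X(f(x))$. By additivity of transcendence degrees, $x$ is very general in $F$.

A \emph{subtriple} of $X$ is a triple $(V,\Gamma;g^*M)$ with a morphism $g:V\to X$, defined over $\Bbbk_V\supseteq\Bbbk_X$, such that $g$ is birational onto its image, $g(V)$ contains a very general point of $X$, and $g^{-1}(\Delta)\subseteq\Gamma$. Such a $g$ sends very general points to very general points. We write $M$ for $g^*M$. The fibers $F$ above are subtriples. The next lemma is standard.

\begin{lemma}\label{le: subtriple}
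If $V$ is a subtriple of $X$, then $K_V+\Gamma-g^*(K_X+\Delta)$ is linearly equivalent to an effective divisor, and $\pet(V)\leq\pet(X)$.
\end{lemma}

\begin{proof}
Spreading out over $\Bbbk_X$, we view $(V,\Gamma)$ as a very general fiber of a log smooth family $(\mathcal V,\mathcal G)\to T$, and $g$ as the restriction of a morphism $\tilde g:\mathcal V\to X$ with $\tilde g^{-1}(\Delta)\subseteq\mathcal G$. The morphism $\tilde g$ is dominant, since its image contains a very general point. Hence at a very general $v\in V$, $\tilde g$ is smooth and $g$ is an immersion. After replacing $T$ by a suitable smooth locally closed subvariety through the image of $v$, we may assume that $\tilde g$ is \'etale at $v$. The logarithmic Jacobian of $\tilde g$ then restricts to a non-zero section of $K_V+\Gamma-g^*(K_X+\Delta)$.

For rational $t>\pet(X)$, the big divisor $K_X+\Delta+tM$ is $\Qq$-linearly equivalent to an effective divisor defined over $\Bbbk_X$, which cannot contain $g(V)$. So $K_V+\Gamma+tM$ is pseudo-effective.
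\end{proof}

\subsection{Generalized polarized pairs.}

We need a special case of the notion introduced in \cite{BZ16}. A \emph{g-pair} $(Y,B+t\bM)$ consists of a normal projective variety $Y$, an effective $\Qq$-divisor $B$ whose coefficients may exceed $1$, a number $t\geq0$, and a \emph{semi-ample Cartier} divisor $M$ on a resolution $p:W\to Y$. We require the \emph{adjoint divisor} $L=K_Y+B+tM_Y$ to be $\Rr$-Cartier, where $M_Y=p_*M$. The resolution may be replaced by a higher one and $M$ by its pullback; $\bM$ denotes this collection of divisors.

The \emph{crepant boundary} $B_W$ is defined by $K_W+B_W+tM=p^*L$. It determines log discrepancies, the notions g-lc and g-klt, and the non-klt locus in the usual way. The g-pair is \emph{Calabi--Yau} if $L\equiv0$. In that case the steps of any MMP preserve the Calabi--Yau property and all log discrepancies.

\begin{theorem}\label{thm: known}
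Let $(Y,B+t\bM)$ be a g-pair of dimension at most $n$.
\begin{enumerate}
\item \cite[Theorem 2.9]{FS23} It has a \emph{dlt model}: a projective birational morphism from a $\Qq$-factorial variety, such that every exceptional divisor has coefficient $\geq1$ in the crepant boundary, and lowering the coefficients $>1$ to $1$ gives a generalized dlt pair. In particular, deleting the components of coefficient $\geq1$ gives a g-klt pair.
\item \cite[Lemma 4.4]{BZ16} Suppose that it is $\Qq$-factorial and g-klt, and let $Y\to Z$ be a projective morphism. If $L$ is not pseudo-effective over $Z$, some $L$-MMP over $Z$ ends with a Mori fiber space. If $L$ is pseudo-effective over $Z$, $t>0$ and $M$ is big, some $L$-MMP over $Z$ ends with a model on which $L$ is semi-ample over $Z$.
\item \cite[Theorems 1.5, 1.6]{BZ16} Suppose that $Y$ is $\Qq$-factorial, $B$ is reduced, $M$ is big and $t$ lies in a fixed DCC set. If $(Y,t\bM)$ is g-lc, the g-lc threshold of $B$ with respect to it lies in a fixed ACC set. If $(Y,B+t\bM)$ is g-lc and Calabi--Yau, then $t$ lies in a fixed finite set.
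\item \cite[Theorem 1.1]{Bir21} For fixed $\delta>0$, the $\delta$-lc Fano varieties of dimension at most $n$ form a bounded family.
\end{enumerate}
\end{theorem}

The following is the usual Hilbert polynomial argument (cf.\ \cite[Proposition 3.3]{Li18}).

\begin{lemma}\label{le: index}
Let $(Y,B+t\bM)$ be a Calabi--Yau g-pair with $\dim Y>0$ and $M$ big. Then $t\leq\dim Y+1$. If it is not g-klt, then $t\leq\dim Y$.
\end{lemma}

\begin{proof}
On a log resolution $W$, put
\[
N_j=-\lfloor B_W\rfloor-jM\equiv K_W+\{B_W\}+(t-j)M.
\]
Then $\chi(N_j)$ is a polynomial in $j$ of degree $\dim Y$. By Kawamata--Viehweg vanishing it equals $h^0(N_j)$ for integers $j<t$. For $j\geq1$ we have $h^0(N_j)=0$, because $p_*N_j=-\lfloor B\rfloor-jM_Y$ has negative degree with respect to an ample divisor. This gives $\lceil t\rceil-1$ roots. A section of $N_0$ is a rational function without poles on $Y$, hence a constant. If the pair is not g-klt, this constant vanishes along a divisor of $W$, so $j=0$ is a further root.
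\end{proof}

\subsection{Witnesses.}

\begin{definition}\label{def: witness}
A \emph{witness of value $t>0$} for a triple $(X,\Delta;M)$ consists of a normal projective variety $P$ of positive dimension, a reduced divisor $B$ on $P$, and a rational map $g:P\dashrightarrow X$, such that
\begin{enumerate}
\item[(i)] $g$ is birational onto a subvariety containing a very general point of $X$;
\item[(ii)] every prime divisor of $P$ that is mapped into $\Delta$ is a component of $B$;
\item[(iii)] $(P,B+t\bM)$ is g-lc and Calabi--Yau, where $\bM$ is given by the pullback of $M$ to a resolution of $g$.
\end{enumerate}
Its \emph{size} is $\dim P$ if $B\neq0$, and $\dim P+1$ if $B=0$. It is \emph{primitive} if $P$ is $\Qq$-factorial and klt of Picard number one.
\end{definition}

The value is rational, and by Lemma \ref{le: index} it is at most the size. A primitive witness is Fano, so numerical and $\Qq$-linear equivalence agree on it. A witness for a subtriple of $X$ is also a witness for $X$.

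Since $\Delta$ is Cartier, (ii) says that $g^{-1}(\Delta)\subseteq B$ on the domain of $g$, whose complement has codimension at least two. So (i)--(iii) pass to a positive-dimensional very general fiber of a fibration of $P$. They also pass to a dlt model and to the output of an MMP.

Assume (i) and (ii). Take a log resolution $\pi:V\to P$ on which $g$ is a morphism, and let $\Gamma$ be the sum of the strict transform of $B$ and all exceptional divisors. Then $(V,\Gamma;M)$, with a field $\Bbbk_V\supseteq\Bbbk_X$ over which all these data are defined, is a subtriple of $X$. We call it a \emph{resolution} of $P$. If (iii) holds as well, then
\begin{equation}\label{eq: resolution}
K_V+\Gamma+tM\equiv E,\qquad\text{where $E\geq0$ is $\pi$-exceptional.}
\end{equation}
Hence $t=\pet(V)\leq\pet(X)$.

\begin{lemma}\label{le: primitive}
Let $(P,B)$ be a witness of value $t$.
\begin{enumerate}
\item There is a primitive witness of value $t$ whose size is at most that of $P$.
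\item If $P$ is primitive and $B$ has at least two components, there is a witness of value $t$ and size $\dim P-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass to a dlt model. Run a $K_P$-MMP if $B=0$, and an MMP for $K_P+tM_P\equiv-B$ otherwise. We reach a Mori fiber space, on which $B$ is relatively ample if it was non-zero. If the base is a point, we are done. If not, replace $P$ by a very general fiber and repeat.

(2) Let $S_1,S_2$ be two components of $B$. As $t>0$, we have $\dim P\geq2$. Both $S_i$ are ample and $\Qq$-Cartier, so $S_1\cap S_2$ is non-empty of pure codimension two. Choose linearly equivalent Cartier multiples $a_1S_1$ and $a_2S_2$, and let $Y$ be the normalized graph of the pencil $P\dashrightarrow\Pp^1$ that they span. Since $Y$ is finite over $P\times\Pp^1$, each exceptional divisor of $Y\to P$ dominates both $\Pp^1$ and a component of $S_1\cap S_2$. There is at least one such divisor.

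The pair $(P,S_1+S_2)$ is lc. At a general point of $S_1\cap S_2$ it is therefore, transversally, a cyclic quotient of $(\Cc^2,\{xy=0\})$ (see \cite[Theorem 4.15]{KM98}), and there $Y$ is the normalized blow-up of a monomial ideal. So all exceptional divisors are lc places of $(P,S_1+S_2)$, hence of the g-lc pair $(P,B+t\bM)$. Thus the crepant boundary on $Y$ is reduced and contains the exceptional divisors. A component of a very general fiber of $Y\to\Pp^1$ is the required witness.
\end{proof}

\subsection{Families of curves.}

\begin{theorem}[{\cite{Cam81}, \cite[IV.4.16, IV.3.13.3]{Kol96}}]\label{thm: quotient}
Given a proper family of connected curves on a triple $X$, defined over $\Bbbk_X$, call two points equivalent if they are equal or joined by a chain of members. There is an almost holomorphic fibration of $X$, the \emph{quotient}, whose fibers are equivalence classes. Two points of a fiber are joined by a chain of at most $2^{\dim X}$ members. If the family is an irreducible unsplit family of rational curves, then every curve in a fiber is numerically proportional on $X$ to its members.
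\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{JLR25}}]\label{thm: bend}
Let $Y$ be a normal projective variety, $H$ a nef $\Qq$-Cartier divisor, and $C$ a curve in the smooth locus of $Y$ with $K_Y\cdot C<0$. Through each point of $C$ there is a rational curve $R$ with
\[
H\cdot R\leq(\dim Y+1)\frac{H\cdot C}{-K_Y\cdot C}.
\]
\end{theorem}

\section{Proofs of Theorems}\label{sec: proofs}

We begin by realizing a limit of thresholds on a witness of bounded degree. The combination of perturbation, ACC theorems and boundedness of Fano varieties follows \cite{DiC16, DiC17, HL17, HL18}.

\begin{proposition}\label{prop: limit}
Let $(V_i,\Gamma_i;M_i)$ be triples of dimension at most $n$ whose thresholds $\tau_i$ converge to $c>0$. There is a constant $C$ such that, for all large $i$, $V_i$ has a primitive witness $Q_i$ of value $c$ with a very ample divisor $A_i$ satisfying $M_{Q_i}\cdot A_i^{\dim Q_i-1}\leq C$.
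\end{proposition}

\begin{proof}
We may assume that $\tau_i\geq c/2$. Fix $i$ and a rational $\delta\in(0,\frac12]$. Let $t\geq\tau_i$ be the least number for which $K_{V_i}+(1-\delta)\Gamma_i+tM_i$ is pseudo-effective. By Theorem \ref{thm: known}(2), this divisor becomes semi-ample on a minimal model. It is not big, so a very general fiber of the fibration it defines is a Calabi--Yau g-pair of positive dimension. Its log discrepancies are at least $\delta$.

Take a small $\Qq$-factorialization of this fiber, run a $K$-MMP, restrict to a very general fiber of the Mori fiber space, and repeat. We arrive at a $\Qq$-factorial variety $Q=Q_{i,\delta}$ of Picard number one, with a reduced divisor $B$ coming from $\Gamma_i$. Conditions (i) and (ii) of Definition \ref{def: witness} hold, and $(Q,(1-\delta)B+t\bM)$ is Calabi--Yau with log discrepancies at least $\delta$. In particular $Q$ is a $\delta$-lc Fano variety.

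Write $-K_Q\equiv\lambda M_Q$ and $B\equiv\beta M_Q$, and put
\[
\sigma=\sigma_{i,\delta}=\lambda-\beta=t-\delta\beta,
\]
so that $K_Q+B+\sigma M_Q\equiv0$. On a resolution of $Q$ the divisor $K+(n+1)M$ is pseudo-effective. Hence $(1-\delta)\beta\leq\lambda\leq n+1$. Lemma \ref{le: subtriple}, applied to the same resolution, shows that $K_Q+B+\tau_iM_Q$ is pseudo-effective. Therefore
\begin{equation}\label{eq: sigma}
\tau_i-2(n+1)\delta\leq\sigma_{i,\delta}\leq\tau_i.
\end{equation}

By Theorem \ref{thm: known}(4), there is a very ample $A$ on $Q$ for which the degree of $-K_Q$ is bounded in terms of $n$ and $\delta$. The degrees of $B$ and $M_Q$ are then non-negative integers bounded in terms of $n$, $\delta$ and $c$. So for fixed $\delta$ the numbers $\sigma_{i,\delta}$ form a finite set. By \eqref{eq: sigma}, there is an index $i_\delta$ such that $\sigma_{i,\delta}\leq c$ for all $i\geq i_\delta$.

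It suffices to find one $\delta$ such that, for all large $i$, $\sigma_{i,\delta}=c$ and $(Q_{i,\delta},B+c\bM)$ is g-lc. Suppose there is none. Choose $\delta_j\to0$ and indices $i_j\geq\max\{j,i_{\delta_j}\}$ at which this fails, and denote the corresponding objects by $Q_j,B_j,\sigma_j$. Then $\sigma_j\leq c$ and $\sigma_j\to c$, so the $\sigma_j$ form a DCC set, and we may assume that they are positive. Since $\sigma\leq t$, the pair $(Q_j,(1-\delta_j)B_j+\sigma_j\bM)$ is g-lc. By the first part of Theorem \ref{thm: known}(3), $(Q_j,B_j+\sigma_j\bM)$ is g-lc for large $j$. By the second part, $\sigma_j=c$ for large $j$. This contradicts the choice of $i_j$.
\end{proof}

Taking a constant sequence, we see that every triple $X$ with $\pet(X)>0$ has a witness of value $\pet(X)$.

\begin{definition}
The \emph{size} $s(X)$ of a triple $X$ is the least size of a witness of value $\pet(X)$. If $\pet(X)=0$, we put $s(X)=0$.
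\end{definition}

When $\pet(X)>0$, the least size is attained by a primitive witness, by Lemma \ref{le: primitive}. Lemma \ref{le: index} gives
\begin{equation}\label{eq: size}
\pet(X)\leq s(X)\leq\dim X+1.
\end{equation}

Next we bound the fibers of the quotient by curves of bounded degree. Let $X$ be an ample triple of dimension at most $n$. By the cone theorem, $K_X+2nM$ and $K_X+\Delta+2nM$ are nef. Hence the divisors
\[
H_0=2K_X+\Delta+(4n+2)M,\qquad H_0-K_X,\qquad H_0-\Delta
\]
are ample. By \cite[Theorem 1.1, Lemma 1.2]{Kol93}, there is $e\in\Nn$ depending only on $n$ such that $H=eH_0$ is very ample. The proof below transports multiplicities along chains of curves, an idea that goes back to the boundedness of Fano manifolds (see \cite{Nad91}).

\begin{proposition}\label{prop: bounded}
Fix $n,C\in\Nn$. Let $X$ be an ample triple of dimension at most $n$, and let $F$ be a very general fiber of its quotient by all connected effective $1$-cycles of $H$-degree at most $C$. If $\dim F>0$, then $\pet(F)$ lies in a finite set depending only on $n$ and $C$.
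\end{proposition}

\begin{proof}
Put $d=\dim F$. Let $R\subseteq F$ be an irreducible curve with $H\cdot R\leq C$, and let $\tilde R$ be its normalization. As $H$ is very ample, $\mathcal E=\Omega_F(2H)|_{\tilde R}$ is globally generated. As $H-K_X$ is ample, $\deg\mathcal E\leq a$, where $a=(2n+1)C$. Wedging with each $d-1$ out of $d$ generically independent sections gives the second of the injections
\[
\Omega_F|_{\tilde R}\hookrightarrow\mathcal E\hookrightarrow(\det\mathcal E)^{\oplus d}.
\]

Let $0\neq\sigma\in H^0(F,lH)$, and let $\nu$ be its multiplicity at a general point of $R$. The derivatives of $\sigma$ of order $\nu$ form a non-zero section of $(\operatorname{Sym}^\nu\Omega_F)(lH)|_{\tilde R}$. It vanishes to order at least $\mult_x\sigma-\nu$ at the points over any $x\in R$. By the injections above, this order is at most $\nu a+lC$. Hence
\[
\mult_x\sigma\leq(a+1)\mult_y\sigma+lC\qquad\text{for all }x,y\in R.
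\]
Any $x\in F$ is joined, by a chain of at most $2^nC$ such curves in $F$, to a point where $\sigma$ does not vanish. So $\mult_x\sigma\leq lC'$, with $C'$ depending only on $n$ and $C$. Counting jets at $x$ and letting $l\to\infty$ gives $(H|_F)^d\leq(C')^d$. The degree of $\Delta|_F$ is bounded too, because $H-\Delta$ is ample.

The embedded pairs $(F,\Delta|_F)$ are therefore fibers of finitely many log smooth families over smooth bases. The class $M|_F=\frac1{4n+2}(\frac1eH|_F-2K_F-\Delta|_F)$ extends over these families, and we restrict to the open subsets of the bases where it is ample. For rational $t>0$, locally on the base, $tM$ is represented by a small multiple of a general very ample divisor, which keeps the family log smooth. So the volume of $K_F+\Delta|_F+tM|_F$ is locally constant, by the invariance of volumes in log smooth families of lc pairs \cite[Theorem 1.8(3)]{HMX13}. Hence $\pet(F)$ is constant on each connected component of the bases.
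\end{proof}

We turn to the dimension of the base. Along an MMP the ampleness of $M$ is lost, but the following part of it survives.

\begin{definition}
Let $(Y,B+t\bM)$ be a g-pair with resolution $W$.
\begin{enumerate}
\item Given a surjective morphism $Y\to Z$, we call $\bM$ \emph{positive over $Z$} if there is a dense open $U\subseteq Z$ such that $M\cdot R>0$ for every curve $R\subseteq W$ whose image in $Z$ is a curve meeting $U$.
\item Given a subvariety $G\subseteq Y$, we call $\bM$ \emph{positive along $G$} if there is a dense open $G^0\subseteq G$ such that $M\cdot R>0$ for every curve $R\subseteq W$ whose image in $Y$ is a curve in $G$ meeting $G^0$.
\end{enumerate}
Neither notion depends on $W$. A \emph{test fiber} of a contraction $\phi$ is a positive-dimensional irreducible component of a fiber if $\phi$ is birational, and a general fiber otherwise.
\end{definition}

\begin{lemma}\label{le: horizontal}
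Let $h:Y\to Z$ be a surjective morphism with $\bM$ positive over $Z$. Let $L$ be a $\Qq$-Cartier divisor which is nef on the fibers over a dense open set $U_0\subseteq Z$. For any terminating $L$-MMP of $Y$ over $\operatorname{Spec}\Cc$, there is a dense open $U\subseteq U_0$ such that one of the following holds.
\begin{enumerate}
\item[(a)] The MMP ends with a minimal model, which contains $h^{-1}(U)$ as an open subset.
\item[(b)] For some contraction $\phi:Y'\to T$ of the MMP, possibly the final Mori fiber space, $Y'$ contains $h^{-1}(U)$ as an open subset, and $\phi$ has a test fiber $G$ meeting $h^{-1}(U)$. Moreover, $h$ is quasi-finite on $G\cap h^{-1}(U)$, so $\dim G\leq\dim Z$, and $\bM$ is positive along $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U\subseteq U_0$ as in the definition of positivity, and follow the MMP. If the locus covered by the contracted curves of a step does not dominate $U$, remove its image from $U$. The step is then an isomorphism on $h^{-1}(U)$. If this applies to every step, we get (a). Otherwise consider the first step to which it does not apply, and take a test fiber $G$ meeting $h^{-1}(U)$. For $u\in U$, the divisor $L$ is both nef and anti-ample on the projective set $G\cap h^{-1}(u)$, so this set is finite. Positivity along $G$ then holds with $G^0=G\cap h^{-1}(U)$.
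\end{proof}

\begin{proposition}\label{prop: fiber}
Let $(Y,B+t\bM)$ be a g-pair with $t\in\Qq$ and adjoint divisor $L$. Let $G$ be a test fiber of a contraction $\phi:Y\to T$ onto a projective variety. Assume that $\bM$ is positive along $G$ and that $G$ is not contained in the non-klt locus.
\begin{enumerate}
\item If $-L$ is $\phi$-ample, then $t\leq\dim G+1$.
\item If $-L$ is $\phi$-ample or numerically $\phi$-trivial, and $G$ meets the non-klt locus, then $t\leq\dim G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim Y$.

\medskip

\noindent Step 1. Suppose that $\phi$ is not birational; this includes the case $\dim Y=1$. Restrict the g-pair to the general fiber $G$. On a resolution of $G$, the divisor $M$ is semi-ample and positive on all curves through a general point, hence big. If $-L|_G$ is ample, add an effective divisor $\Qq$-linearly equivalent to it to the boundary. Both assertions now follow from Lemma \ref{le: index}.

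From now on $\phi$ is birational. In case (2) we may assume that $L$ is numerically $\phi$-trivial. Indeed, if $-L$ is $\phi$-ample, we add to $B$ an effective divisor that is $\Qq$-linearly equivalent to $-L$ over $T$ and does not contain $G$.

\medskip

\noindent Step 2. We make $G$ a non-klt center with a unique place, by tie-breaking. Let $\mathfrak m$ be the ideal of the point $\phi(G)$. Choose a log resolution $p:W\to Y$ with $\mathfrak m\Oo_W=\Oo_W(-E_{\mathfrak m})$, and an effective divisor $E_0$ with $-E_0$ ample over $T$, such that $B_W$, $E_{\mathfrak m}$ and $E_0$ together have snc support. Put $\Theta=E_{\mathfrak m}+\epsilon E_0$ for a small rational $\epsilon>0$. Then $-\Theta$ is ample over $T$.

Call a prime divisor of $W$ \emph{relevant} if its image in $Y$ contains $G$. Relevant divisors have coefficient $<1$ in $B_W$, and some component of $E_{\mathfrak m}$ is relevant. Let $\lambda>0$ be the largest number such that all relevant divisors have coefficient $\leq1$ in $B_W+\lambda\Theta$. As $\epsilon$ is small, equality occurs only for components of $E_{\mathfrak m}$. After a small rational change of the coefficients of $\Theta$, it occurs for exactly one of them, say $E$. Since $G$ is a component of the fiber, $p(E)=G$.

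For $H_T$ sufficiently ample on $T$, the divisor $(\phi p)^*H_T-\lambda\Theta$ is ample. Let $A$ be a general effective $\Qq$-divisor in its class, with small coefficients. Then $\lambda\Theta+A$ is the pullback of an effective $\Qq$-Cartier divisor on $T$. We add the pullback of the latter on $Y$ to $B$. This does not change $L$ numerically over $T$. Now $E$ has coefficient $1$ in $B_W$, and it is the only non-klt place whose center contains $G$.

\medskip

\noindent Step 3. On a dlt model of the new g-pair, the non-klt locus is the union of the components of coefficient $\geq1$. The image of one of them contains $G$, and that component must be $E$. Let $Y_1$ be its normalization. Generalized adjunction gives a g-pair $(Y_1,B_1+t\bM_1)$ crepant to $(E,(B_W-E)|_E+tM|_E)$. Here $B_1\geq0$: this holds for the generalized dlt part by \cite[Remark 4.8]{BZ16}, and the rest of the crepant boundary is effective, $\Qq$-Cartier and does not contain $E$.

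Let $h:Y_1\to G$ be the induced surjection. The adjoint divisor of $Y_1$ is $L_1\equiv h^*(L|_G)$, and $\bM_1$ is positive over $G$. The non-klt locus of $Y_1$ does not dominate $G$, because the relevant divisors other than $E$ have coefficient $<1$.

In case (2), the g-pair on $Y_1$ is not g-klt. To see this, note that the original pair had a non-klt place $E'$ on $W$ whose center contains a point $y\in G$ but does not contain $G$. Both $E$ and $E'$ meet $p^{-1}(y)$. As $-(K_W+B_W)$ is $p$-nef and $p_*B_W\geq0$, the connectedness theorem \cite[Theorem 5.48]{KM98} shows that $E$ meets another component of $B_W$ of coefficient $\geq1$.

\medskip

\noindent Step 4. Replace $Y_1$ by a dlt model. Let $D$ be the part of $B_1$ formed by the components of coefficient $\geq1$, with their full coefficients. Then $(Y_1,B_1-D+t\bM_1)$ is g-klt, and $L_1-D$ is numerically trivial on the fibers over $U_0=G\setminus h(D)$. It is not pseudo-effective: in case (1) $-L|_G$ is ample, and in case (2) $L_1\equiv0$ and $D\neq0$.

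So an $(L_1-D)$-MMP ends with a Mori fiber space, and Lemma \ref{le: horizontal}(b) holds. We obtain a contraction $\phi':Y'\to T'$ and a test fiber $G'$, along which $\bM_1$ is positive, with $\dim G'\leq\dim G$. Denote by $B',D'$ the transforms of $B_1,D$. Then $G'\not\subseteq D'$ and $\dim Y'=\dim Y-1$.

In case (1), apply (1) inductively to $(Y',B'-D'+t\bM_1)$. In case (2), $(Y',B'+t\bM_1)$ is Calabi--Yau, its non-klt locus is the support of $D'$, and $D'$ is $\phi'$-ample. So $D'$ meets $G'$, and we apply (2) inductively.
\end{proof}

The next proposition divides the size of a witness between a fiber and the base.

\begin{proposition}\label{prop: split}
Let $X$ be an ample triple with an almost holomorphic fibration $f:X^0\to Z^0$. Let $(P,B)$ be a primitive witness of value $\tau$ and size $N$, with resolution $(V,\Gamma;M)$ and morphisms $\pi:V\to P$, $g:V\to X$. Let $v\in V$ be very general, and let $V'$ be the connected component through $v$ of the fiber of $f\circ g$. Suppose that $\dim V'>0$ and that $c=\pet(V')<\tau$. Then there is an integer $w\geq\tau$ such that
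\begin{enumerate}
\item $s(V')\leq N-w\leq\dim V'$, and
\item $(w-c)\,M\cdot R\leq(w-\tau)\,\pi^*M_P\cdot R$ for every curve $R\subseteq V'$ through $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
All models of $V$ and divisors on them are taken over $\Bbbk_V$.

\medskip

\noindent Step 1. We define $w$. Take the Stein factorization of $f\circ g$ on $g^{-1}(X^0)$ and compactify its base. After blowing up $V$ outside $g^{-1}(X^0)$, we get a fibration $h:V\to Z$ onto a normal projective variety, with fiber $V'$. Since $c<\tau=\pet(V)$, we have $z=\dim Z\geq1$. By properness, $g^{-1}(X^0)$ is the full preimage of an open subset of $Z$. A curve that meets it and is not contracted by $h$ is not contracted by $g$. As $M$ is ample on $X$, it follows that $\bM$ is positive over $Z$.

Write $\Gamma=\Gamma^{\rm hor}+\Gamma^{\rm ver}$ for the horizontal and vertical parts over $Z$. Let $A$ be very ample on $Z$. If $B\neq0$, then $\pi_*h^*A$ is $\Qq$-linearly equivalent to a multiple of $B$. So $h^*A\sim_\Qq D$ for a $\Qq$-divisor $D$, not necessarily effective, supported on $\Gamma$. Put
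\[
w=\begin{cases}z&\text{if $B\neq0$ and $D$ is vertical,}\\ z+1&\text{otherwise.}\end{cases}
\]
Then $N-w=\dim V'-1$ if $B\neq0$ and $D$ is not vertical. In the other cases $N-w=\dim V'$.

\medskip

\noindent Step 2. We prove (1). We may assume $c>0$. Let $(Q,B_Q)$ be a primitive witness of value $c$ for $V'$. Suppose that $B_Q=0$. By (ii), a very general complete intersection curve of $Q$ then maps to a curve disjoint from $\Gamma$. By \eqref{eq: resolution}, $K_V+\Gamma+\tau M$ has degree zero on this curve. That is impossible, because this divisor is big on $V'$ and the curve passes through a very general point of $V'$. Hence $B_Q\neq0$ and $s(V')\leq\dim Q\leq\dim V'$.

It remains to treat the case where $B\neq0$, $D$ is not vertical, and $Q$ is birational to $V'$. Here $D|_{V'}$ is non-zero and $\Qq$-linearly trivial. So there is a non-constant rational function on $V'$ whose zeros and poles lie in $\Gamma|_{V'}$. By (ii), its zeros and poles on $Q$ lie in $B_Q$. Thus $B_Q$ has at least two components, and Lemma \ref{le: primitive}(2) gives $s(V')\leq\dim V'-1$.

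\medskip

\noindent Step 3. We prove $w\geq\tau$. Take rational numbers $t>\max\{w,c\}$ and $c'\in(c,t)$. As $M$ is big, there is an effective $\Xi\sim_\Qq M$ whose support contains $\Gamma^{\rm ver}$. Choose small positive rational numbers $\epsilon,\eta,\epsilon'$, in this order, and put
\[
\Gamma'=(1-\epsilon)\Gamma^{\rm hor}+(1-\epsilon')\Gamma^{\rm ver},\qquad L=K_V+\Gamma'+tM.
\]
We can arrange that
\begin{itemize}
\item $K_V+\Gamma'+c'M$ is big over $Z$;
\item $t-\eta>w$, and $(V,(1-\epsilon)\Gamma^{\rm hor}+\eta\Xi)$ is klt;
\item the components of $\Gamma^{\rm ver}$ have coefficient $\geq1$ in $\Gamma'+\eta\Xi$.
\end{itemize}
By Theorem \ref{thm: known}(2), an $L$-MMP over $Z$ ends with $h_1:V_1\to Z$ such that $L_{V_1}$ is $h_1$-nef. Continue with a terminating $L_{V_1}$-MMP over $\operatorname{Spec}\Cc$, and apply Lemma \ref{le: horizontal} with $U_0=Z\setminus h(\Gamma^{\rm ver})$.

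Suppose that case (b) occurs, with a contraction $\phi:Y\to T$ and a test fiber $G$. Proposition \ref{prop: fiber}(1) gives $w<t\leq z+1$. So $w=z$, and $D$ is supported on $\Gamma^{\rm ver}$. Take a curve $C\subseteq G$ meeting $h_1^{-1}(U)$. Its image in $U$ is a curve, so some member of $|A|$ meets this image without containing it. Hence $D_Y\cdot C>0$, and $G$ meets $\Gamma^{\rm ver}_Y$. Now consider the g-pair
\[
(Y,\Gamma'_Y+\eta\Xi_Y+(t-\eta)\bM).
\]
Its adjoint divisor is $\Qq$-linearly equivalent to $L_Y$, so its log discrepancies are at least those of the corresponding pair on $V$. It is therefore g-klt on $h_1^{-1}(U)$, while its non-klt locus contains $\Gamma_Y^{\rm ver}$. Proposition \ref{prop: fiber}(2) gives $t-\eta\leq z=w$, a contradiction.

So case (a) occurs: the MMP ends with a minimal model $Y$ containing $h_1^{-1}(U)$. In particular $L$ is pseudo-effective, and $t\geq\tau$. This holds for every rational $t>\max\{w,c\}$, and $c<\tau$. Hence $w\geq\tau$.

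\medskip

\noindent Step 4. We prove (2), keeping the notation of Step 3. Let $\Pi$ be the pullback of the nef divisor $L_Y$ to a common resolution of $V$, $V_1$ and $Y$. We write $R$ also for the transforms of $R$. The push-forward of $\Pi$ to $P$ is at most $\pi_*L\leq K_P+B+tM_P$. By the negativity lemma, $\Pi$ is at most the pullback of $K_P+B+tM_P\equiv(t-\tau)M_P$. Since $v$ is very general,
\[
\Pi\cdot R\leq(t-\tau)\,\pi^*M_P\cdot R.
\]
On the other hand, $R$ lies over a point of $U$, so
\[
\Pi\cdot R=(K_{V_1}+\Gamma'_{V_1}+c'M_{V_1})\cdot R+(t-c')M_{V_1}\cdot R\geq(t-c')\,M\cdot R.
\]
Here the first term is non-negative because that divisor is big over $Z$, and $M_{V_1}\cdot R\geq M\cdot R$ by the negativity lemma. Letting $c'\to c$ and $t\to w$ gives (2).
\end{proof}

We can now measure the cost of one passage to a limit.

\begin{proposition}\label{prop: step}
Let $X_i$ be ample triples of dimension at most $n$ whose thresholds $\tau_i\neq c$ converge to $c>0$. For all large $i$ we have $\tau_i>c$, and there is an ample triple $F_i$ with
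\[
\pet(F_i)=c,\qquad s(F_i)\leq s(X_i)-\lfloor c\rfloor-1,\qquad s(F_i)\leq\dim F_i<\dim X_i.
\]
\end{proposition}

\begin{proof}
Choose for $X_i$ a primitive witness of value $\tau_i$ and size $s(X_i)$, with resolution $g_i:V_i\to X_i$. Then $\pet(V_i)=\tau_i$. For large $i$, Proposition \ref{prop: limit} gives a witness $(Q_i,B_i)$ of value $c$ for $V_i$, hence for $X_i$, together with $A_i$ and $C\in\Nn$. In particular $c\leq\tau_i$, so $c<\tau_i$.

Let $R\subseteq Q_i$ be a general complete intersection curve of members of $|A_i|$. It avoids the locus over which a resolution of $Q_i$ is not an isomorphism, and it moves in a covering family. By Lemma \ref{le: subtriple},
\[
(K_{X_i}+\Delta_i)\cdot R\leq(K_{Q_i}+B_i)\cdot R<0.
\]
Also $\Delta_i\cdot R\geq0$ and $M_i\cdot R\leq C$. So the image of $R$ in $X_i$ has $H$-degree at most $e(4n+2)C$. Let $f_i$ be the quotient of $X_i$ by all connected effective $1$-cycles of at most this degree. Two general points of $Q_i$ lie on such a curve $R$, so $f_i$ is constant on the image of $Q_i$.

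Take a very general point $v$ of $V_i$ in the image of $Q_i$. Let $V_i'$ be the connected component through $v$ of the fiber of $f_i\circ g_i$, and let $F_i$ be the fiber of $f_i$ through $g_i(v)$. Then $Q_i$ is a witness for $V'_i$, and $V_i'$ is a subtriple of $F_i$. Hence
\[
c\leq\pet(V'_i)\leq\pet(F_i)\leq\tau_i.
\]
By Proposition \ref{prop: bounded}, the numbers $\pet(F_i)$ form a finite set. So $\pet(V'_i)=\pet(F_i)=c$ for large $i$. This implies $F_i\neq X_i$ and $s(F_i)\leq s(V'_i)$. Finally, Proposition \ref{prop: split}(1) gives
\[
s(V_i')\leq s(X_i)-w\leq\dim V_i'\leq\dim F_i
\]
for an integer $w\geq\tau_i>c$.
\end{proof}

For non-integral thresholds we need curves of $M$-degree one. If a witness has non-zero boundary, Theorem \ref{thm: bend} alone misses the required bound by one dimension. We recover it by passing to a large power of the witness.

\begin{lemma}\label{le: lines}
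Let $(P,B)$ be a primitive witness of value $\tau$ and size $N<2\tau$, with resolution $\pi:V\to P$. There is a rational curve $R$ through a very general point of $V$ with $\pi^*M_P\cdot R<2$.
\end{lemma}

\begin{proof}
If $B=0$, then $-K_P\equiv\tau M_P$. Theorem \ref{thm: bend}, applied to a complete intersection curve, gives $M_P\cdot R\leq N/\tau<2$.

Let $B\neq0$, so that $\dim P=N$, and write $M_P\sim_\Qq\theta B$. Embed $P$ in $\Pp^a$ by a very ample multiple $jB$, with $jB$ cut out by the hyperplane $x_0=0$. Put $P^0=P\setminus B\subseteq\mathbb A^a$. For $l\in\Nn$, let $J$ be the normalization of the closure of $(P^0)^l\subseteq\mathbb A^{la}$ in $\Pp^{la}$. Let $B_J$ be the reduced divisor at infinity, and let $p_1,\ldots,p_l:J\dashrightarrow P$ be the linear projections.

The image of $B_J$ lies in the join of $l$ copies of $B$, which has pure dimension $lN-1$. So each component $E$ of $B_J$ dominates a component of this join, and hence a component $\Sigma$ of $B^l$. Let $u_i$ be a local equation of $B$ in the $i$-th factor, at the generic point of $\Sigma$. Up to a unit on $P^l$, we have $u_i^j=x_0/y_i$, where $y_i$ is a homogeneous coordinate from the $i$-th block. The ratios $y_1/y_i$ are coordinates on the linear fibers of the join. So the functions $u_i/u_1$, $2\leq i\leq l$, are units along $E$, with residues algebraically independent over $\Cc(\Sigma)$. This means that $E$ is the exceptional divisor of the blow-up of $P^l$ at the generic point of $\Sigma$.

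Consequently, outside codimension two in $J$,
\[
p_i^*B=B_J\qquad\text{and}\qquad K_J+B_J=\sum_ip_i^*(K_P+B)\sim_\Qq-l\tau\theta B_J,
\]
and $jB_J$ is the hyperplane section at infinity. By Theorem \ref{thm: bend}, through a very general point of $J$ there is a rational curve $R'$ with
\[
\theta B_J\cdot R'\leq\frac{\theta(lN+1)}{l\tau\theta+1}<\frac{lN+1}{l\tau}.
\]
The right-hand side is less than $2$ for large $l$. Some $p_i(R')$ is a curve, and linear projection does not increase degrees. Its strict transform on $V$ is the required curve.
\end{proof}

\begin{proposition}\label{prop: integral}
If $X$ is an ample triple and $\tau=\pet(X)\notin\Zz$, then $s(X)\geq2\tau$.
\end{proposition}

\begin{proof}
Suppose that a primitive witness $P$ of value $\tau$ has size $N<2\tau$. Take its resolution $g:V\to X$ and a curve $R$ as in Lemma \ref{le: lines}, through a very general point $v$. By the negativity lemma, $0<M\cdot R\leq\pi^*M_P\cdot R<2$. Hence $M\cdot R=1$. As $M$ is ample on $X$, the curve $g(R)$ belongs to an irreducible unsplit family of rational curves.

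Let $f$ be the quotient by this family, and let $F$ be its fiber through $g(v)$. By Theorem \ref{thm: quotient}, $(K_X+\Delta)|_F\equiv bM|_F$, where $b=(K_X+\Delta)\cdot g(R)\in\Zz$. So $\pet(F)$ is an integer. It is at most $\tau$, hence less than $\tau$.

Define $V'$ as in Proposition \ref{prop: split}. It contains $R$, and it is a subtriple of $F$, so $c=\pet(V')<\tau$. By Proposition \ref{prop: split}(1) and \eqref{eq: size}, $c\leq N-w$. By Proposition \ref{prop: split}(2), $w-c\leq2(w-\tau)$. Hence $2\tau\leq w+c\leq N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We show by induction on $k\geq0$ that every positive $c\in\Lim^k(\PET_n)$ is the threshold of an ample triple $X$ with
\[
\dim X\leq n-k,\qquad s(X)\leq n+1-k(\lfloor c\rfloor+1),
\]
and with $s(X)\leq\dim X$ if $k\geq1$.

For $k=0$ this is \eqref{eq: size}. For $k\geq1$, choose positive numbers $c_i\neq c$ in $\Lim^{k-1}(\PET_n)$ converging to $c$, and let $X_i$ be the triples given by the induction hypothesis. By Proposition \ref{prop: step}, for large $i$ we have $c_i>c$, and so $\lfloor c_i\rfloor=\lfloor c\rfloor$. The triple $F_i$ of that proposition has the required properties.

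For $k\geq1$ we thus have $s(X)\leq r$. Part (1) follows from \eqref{eq: size} and Proposition \ref{prop: integral}. Part (2) is Example \ref{eg: sharp} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: max}]
The set $\Lim^k(\PET_n)$ is closed and bounded. For $m\in\Nn$, the inequality $m\leq n+1-k(m+1)$ is equivalent to $m\leq\mu$. So by Theorem \ref{thm: main}, all elements of the set are less than $\mu+1$, and $\mu$ is an element if $\mu\geq1$. The set also contains $0$. Indeed, $1/q\in\Lim^{k-1}(\PET_n)$ for all $q\geq2$: for $k\geq2$ this is Theorem \ref{thm: main}(2), and for $k=1$ take $\Pp^n$ with $\Oo(q(n+1))$. This proves the first assertion.

Let $\mu\geq1$. For $c\in(\mu,\mu+1)$ we have $r=\mu+\rho$. Every such $c$ in $\Lim^k(\PET_n)$ satisfies $2c\leq\mu+\rho$, and $\mu+\frac12$ belongs to the set as soon as $2\mu+1\leq\mu+\rho$. This proves the second assertion. Finally, $n\geq k^2+2k-1$ means that $\mu\geq k$, and then $\rho\leq\mu$.
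\end{proof}

It remains to construct the accumulation points. We use towers of projective bundles.

\begin{example}\label{eg: sharp}
Let $p,q\in\Nn$ and $m=\lfloor p/q\rfloor$. If $m\geq1$, take $X_0=\Pp^m$ and $\Delta_0=0$. If $m=0$, take $X_0=\Pp^1$ and let $\Delta_0$ be a point. In both cases $K_{X_0}+\Delta_0\sim-(m+1)H_0$, where $H_0$ is the hyperplane class.

Put $a_1=\cdots=a_{k-1}=m+1$ and $a_k=p$. Given $h_1,\ldots,h_k\in\Nn$, let
\[
X_j=\Pp_{X_{j-1}}\big(\Oo^{\oplus a_j}\oplus\Oo(h_jH_{j-1})\big),\qquad1\leq j\leq k,
\]
with tautological class $H_j$; pullbacks are omitted from the notation. Let $S_j\sim H_j-h_jH_{j-1}$ be the divisor $\Pp(\Oo^{\oplus a_j})$. Then $K_{X_j}+S_j\sim K_{X_{j-1}}-a_jH_j$. On the smooth toric variety $X=X_k$, put
\[
\Delta=\Delta_0+S_1+\cdots+S_k,\qquad M=H_0+\cdots+H_{k-1}+qH_k.
\]
The divisor $\Delta$ is reduced and torus invariant, hence snc. The divisor $M$ is ample, since each $H_j$ is nef and relatively ample at its own level. We have
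\[
K_X+\Delta+tM\equiv(qt-p)H_k-(m+1-t)(H_0+\cdots+H_{k-1}).
\]

The pseudo-effective cone is generated by the invariant divisors, and hence by the basis $S_0=H_0,S_1,\ldots,S_k$. The coordinates of the above class in this basis are given by
\[
y_k=qt-p,\qquad y_{j-1}=h_jy_j-(m+1-t).
\]
For $t<m+1$, they are all non-negative if and only if $y_0\geq0$. Solving $y_0=0$, we find
\[
\pet(X,\Delta;M)=\frac{p+(m+1)\xi}{q+\xi},\qquad\text{where }\ \xi=\sum_{j=1}^k\frac1{h_jh_{j+1}\cdots h_k}.
\]
Because $p/q<m+1$, this is a strictly increasing continuous function of $\xi$. Sending $h_1,h_2,\ldots,h_k$ to infinity one after another shows that $p/q$ is a $k$-th iterated accumulation point of these thresholds.

The dimension of $X$ is $k(m+1)+p-1$ if $m\geq1$, and $k+p$ if $m=0$. So $\dim X\leq n$ exactly when $p\leq r$. Taking the product with a polarized elliptic curve raises the dimension and keeps the threshold. Hence $p/q\in\Lim^k(\PET_n)$ whenever $p\leq r$.
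\end{example}

\begin{remark}\label{rmk: remaining}
Theorem \ref{thm: main} also gives $\Lim^n(\PET_n)=\{0\}$, and $\max\Lim^{n-1}(\PET_n)=\frac12$ for $n\geq3$. So the exact maximum is left open only when $\rho\geq\mu+2$ and $k\leq n-2$. This forces $k\geq3$ and $n\leq k^2+k-3$. In those cases we have shown that the maximum lies in $[\mu+\frac12,\mu+1)$.
\end{remark}

\end{document}
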